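\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newcommand{\ora}{\overrightarrow}
\newcommand{\dist}{\operatorname{dist}}

\title{Cycles and subdivisions in digraphs of uncountable dichromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s, Hajnal and Shelah proved that a graph of uncountable chromatic number has cycles of all but finitely many lengths. Soukup asked whether the same is true of directed cycles in a digraph of uncountable dichromatic number. We prove that it is. More generally, let $\kappa$ be an infinite cardinal and let $D$ have dichromatic number greater than $\kappa$. We find $\kappa$ vertices of $D$, any two of which are joined, in each direction and for every sufficiently large $\ell$, by $\kappa^+$ internally disjoint directed paths of length exactly $\ell$. Hence $D$ contains subdivisions of the complete digraph on $\kappa$ vertices with any prescribed, sufficiently large, path lengths. The number of vertices is best possible, and a threshold for $\ell$ common to all pairs can be guaranteed precisely when $\kappa$ has uncountable cofinality. Finally, we answer a second question of Soukup in the negative: there are tournaments of uncountable dichromatic number with no strongly $2$-connected subdigraph.
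\end{abstract}
\maketitle

\section{Introduction}

One of the oldest themes in infinite graph theory is the search for substructures that every graph of uncountable chromatic number must contain. Erd\H{o}s and Hajnal~\cite{EH} showed that such a graph contains the complete bipartite graph $K_{n,\aleph_1}$ for each finite $n$. In particular, it has cycles of all even lengths and an $n$-connected subgraph for every $n$. Any finite set of odd cycles can be avoided, but Erd\H{o}s, Hajnal and Shelah~\cite{EHS} proved that all sufficiently long odd cycles must appear, and Thomassen~\cite{T} later found a short proof. In another direction, Halin~\cite{H} showed that, for infinite $\kappa$, chromatic number greater than $\kappa$ forces a subdivision of $K_\kappa$.

Here we consider the corresponding questions for digraphs. The \emph{dichromatic number} of a digraph $D$, due to Neumann-Lara~\cite{NL}, is the least cardinal number of colours with which $V(D)$ can be coloured so that no directed cycle is monochromatic. We denote it by $\chi(D)$. Soukup~\cite{S} studied digraphs for which this number is uncountable, and found that they behave quite differently from graphs: consistently, they can avoid all short directed cycles. Jo\'o~\cite{J} then constructed such digraphs in ZFC. Thus no particular directed cycle is forced. Among the open problems in~\cite[Section~6]{S} are the following two, which we paraphrase. As far as we know, both have remained open.

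\begin{question}[Soukup]\label{q:cycles}
Does every digraph of uncountable dichromatic number contain directed cycles of all but finitely many lengths?
\end{question}

\begin{question}[Soukup]\label{q:conn}
Does every digraph of uncountable dichromatic number contain a strongly $2$-connected subdigraph?
\end{question}

Much is known about finite digraphs of large dichromatic number. Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACH} proved that they contain a subdivision of any given finite digraph. Axenovich, Gir\~ao, Snyder and Weber~\cite{AGSW} found strong complete minors in them, and M\'esz\'aros and Steiner~\cite{MS} improved the bounds. One can also control lengths modulo a fixed integer: this was shown for cycles by Chen, Ma and Zang~\cite{CMZ}, and for subdivisions by Steiner~\cite{St}.

By compactness, these results apply to every digraph of infinite dichromatic number. That hypothesis, however, is too weak for Question~\ref{q:cycles}. There are finite digraphs with arbitrarily large dichromatic number and no short directed cycles~\cite{BFJKM}, and the disjoint union of a sufficiently sparse sequence of them has dichromatic number $\aleph_0$ and misses infinitely many cycle lengths.

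\subsection{Our results}

We begin with a positive answer to Question~\ref{q:cycles}.

\begin{theorem}\label{thm:cycles}
Every digraph of uncountable dichromatic number has an edge that lies on directed cycles of all sufficiently large lengths.
\end{theorem}

Our main theorem gives the same control over length for infinitely many paths at once.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an infinite cardinal and let $D$ be a digraph with $\chi(D)>\kappa$. Then there are a set $X\subseteq V(D)$ of size $\kappa$ and integers $N(x,y)$, for distinct $x,y\in X$, with the following property. For every integer $\ell\ge N(x,y)$ there are $\kappa^+$ internally disjoint directed paths of length $\ell$ from $x$ to $y$. If $\kappa$ has uncountable cofinality, then the integers $N(x,y)$ may be taken to be equal.
\end{theorem}

Write $\ora{K}_\kappa$ for the digraph on $\kappa$ vertices with an edge in each direction between any two of them.

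\begin{corollary}\label{cor:sub}
Let $D$ be a digraph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\kappa$ is infinite and $\chi(D)>\kappa$, then $D$ contains a subdivision of $\ora{K}_\kappa$. Its branch vertices may be taken to be the set $X$ above, and the path from $x$ to $y$ may be given any prescribed length that is at least $N(x,y)$.
\item If $\chi(D)>\aleph_0$, then for every finite digraph $F$ there is an $N$ such that $D$ contains every subdivision of $F$ whose paths all have length at least $N$.
\item If $\chi(D)>\aleph_1$, then in \textup{(ii)} a single $N$ works for all $F$.
\end{enumerate}
\end{corollary}

Replacing each edge of a graph by two opposite edges turns its chromatic number into a dichromatic number. So Theorem~\ref{thm:main} is a common extension of the theorems of Halin and of Erd\H{o}s, Hajnal and Shelah.

Although the vertices of $X$ are highly connected to each other in $D$, the answer to Question~\ref{q:conn} is negative.

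\begin{theorem}\label{thm:conn}
For every infinite cardinal $\kappa$ and every integer $g\ge3$, there is a digraph of dichromatic number $\kappa^+$ with no strongly $2$-connected subdigraph and no directed cycle of length less than $g$. For $g=3$ it may be taken to be a tournament.
\end{theorem}

The same construction shows that Theorem~\ref{thm:main} and Corollary~\ref{cor:sub} are sharp in several respects.

\begin{theorem}\label{thm:sharp}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some digraph of dichromatic number $\kappa^+$ contains no subdivision of $\ora{K}_{\kappa^+}$.
\item If $\kappa$ has countable cofinality, then there is a digraph of dichromatic number $\kappa^+$ in which the integers $N(x,y)$ of Theorem~\ref{thm:main} are unbounded for every choice of $X$.
\item There is a digraph of dichromatic number $\aleph_1$ which, for every integer $L\ge1$, contains no subdivision of $\ora{K}_{4L}$ whose paths all have length at most $L$.
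\end{enumerate}
\end{theorem}

Part (i) also follows from an undirected example of Komj\'ath~\cite{K}. We include it because it needs no extra work.

Our starting point is the layering argument that Axenovich, Gir\~ao, Snyder and Weber~\cite{AGSW} use for strong minors, and which they trace to~\cite{ACH}. They grow an in-tree and an out-tree by breadth-first search from one root, and intersect a layer of the first with a layer of the second. The intersection keeps much of the dichromatic number, and any two of its vertices are joined by a walk that runs outside it through the root. Breadth-first layers are also the tool in Thomassen's undirected proof~\cite{T}.

The two halves of such a walk may meet, so the length of the resulting path is unknown. We make two changes to deal with this. We run the second search inside a layer of the first, which separates the two halves. We also choose each root so that the relevant layer is as close to it as possible, which lets the paths avoid any given set of at most $\kappa$ vertices.

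\subsection{Organization}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:prelim} contains the facts about layers that we need. Theorems~\ref{thm:conn} and~\ref{thm:sharp} are proved in Section~\ref{sec:const}. In Section~\ref{sec:cycles} we find one pair of vertices joined by paths of all large lengths, and deduce Theorem~\ref{thm:cycles}. Section~\ref{sec:sub} passes from one pair to $\kappa$ vertices, proving Theorem~\ref{thm:main} and Corollary~\ref{cor:sub}. Two open problems appear in Section~\ref{sec:final}.

\section{Notation and terminology}\label{sec:notation}

We work in ZFC. Digraphs have no loops or parallel edges, but may contain two opposite edges, which form a cycle of length $2$. From now on all paths, walks and cycles are finite and directed, and their length is their number of edges. A \emph{$u$--$v$ path} starts at $u$ and ends at $v$. A path \emph{avoids} a set if it contains no vertex of that set.

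A \emph{subdivision} of a digraph $F$ is obtained by replacing each edge $uv$ by a $u$--$v$ path, these paths being internally disjoint from each other and from $V(F)$. The vertices of $F$ are its \emph{branch vertices}.

For $Y\subseteq V(D)$ we write $D[Y]$ for the subdigraph induced by $Y$. A digraph is \emph{strongly connected} if it has a $u$--$v$ path for all vertices $u$ and $v$. Its maximal strongly connected subdigraphs are its \emph{strong components}. It is \emph{strongly $2$-connected} if it has at least three vertices and deleting at most one vertex always leaves it strongly connected.

Suppose that $D[K]$ is strongly connected and $p\in K$. The \emph{$a$th out-layer} of $p$ in $K$ is the set of $x\in K$ with $\dist_{D[K]}(p,x)=a$. The \emph{$a$th in-layer} is the set of $x\in K$ with $\dist_{D[K]}(x,p)=a$.

\section{Preliminaries}\label{sec:prelim}

In this section, and in Sections~\ref{sec:cycles} and~\ref{sec:sub}, we fix a digraph $D$ and an infinite cardinal $\kappa$. A set $Y\subseteq V(D)$ is \emph{large} if $\chi(D[Y])>\kappa$, and \emph{small} otherwise. A union of at most $\kappa$ small sets is small, since we may use disjoint sets of colours on them. In particular, every set of at most $\kappa$ vertices is small.

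\begin{lemma}\label{lem:strong}
Every large set $Y$ has a large subset $K$ such that $D[K]$ is strongly connected.
\end{lemma}
\begin{proof}
Otherwise, colour each strong component of $D[Y]$ from the same set of $\kappa$ colours, with no monochromatic cycle. Every cycle of $D[Y]$ lies in one component, so $Y$ is small, a contradiction.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $K$ be a large set such that $D[K]$ is strongly connected. There are a vertex $p\in K$ and an integer $a\ge1$ such that the $a$th out-layer $L$ of $p$ in $K$ is large and has the following property. For each $x\in L$, let $P_x$ be a shortest $p$--$x$ path in $D[K]$. Then for every $Z\subseteq V(D)\setminus\{p\}$ with $|Z|\le\kappa$, the set of $x\in L$ for which $P_x$ meets $Z$ is small.

The same holds for in-layers and shortest $x$--$p$ paths.
\end{lemma}
\begin{proof}
The out-layers of any vertex partition $K$ into countably many sets, so one of them is large. Among all pairs $(p,a)$ for which the $a$th out-layer of $p$ in $K$ is large, choose one with $a$ least. Single vertices are small, so $a\ge1$.

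If $P_x$ contains a vertex $z\ne p$, then $x$ lies in the $i$th out-layer of $z$ for some $i<a$. By the choice of $a$, that layer is small. So the set in the statement is covered by at most $\kappa$ small sets. For in-layers, reverse all edges.
\end{proof}

\begin{lemma}\label{lem:path}
For every large set $Y$ and every integer $m\ge0$, there is a path of length $m$ in $D[Y]$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Take $K\subseteq Y$ from Lemma~\ref{lem:strong} and $L\subseteq K$ from Lemma~\ref{lem:layer}. By induction $D[L]$ has a path of length $m-1$. Its first vertex has an in-neighbour in the preceding layer, which extends the path by one edge.
\end{proof}

\begin{definition}
Let $u$ and $v$ be distinct vertices. A positive integer $\ell$ is a \emph{robust length} for $(u,v)$ if, for every $Z\subseteq V(D)\setminus\{u,v\}$ with $|Z|\le\kappa$, some $u$--$v$ path of length $\ell$ avoids $Z$. Let $\Lambda(u,v)$ be the set of robust lengths. The pair $(u,v)$ is \emph{flexible} if $\Lambda(u,v)$ contains all sufficiently large integers.
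\end{definition}

Note that $1\in\Lambda(u,v)$ if and only if $uv\in E(D)$.

\begin{lemma}\label{lem:robust}
Let $u$ and $v$ be distinct vertices.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\ell\in\Lambda(u,v)$ and $\ell\ge2$, then there are $\kappa^+$ internally disjoint $u$--$v$ paths of length $\ell$.
\item There is a set $Z(u,v)\subseteq V(D)\setminus\{u,v\}$ of size at most $\kappa$ such that every $u$--$v$ path avoiding $Z(u,v)$ has its length in $\Lambda(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take a maximal family of internally disjoint $u$--$v$ paths of length $\ell$. If it had at most $\kappa$ members, some further such path would avoid all their internal vertices, contrary to maximality. For (ii), choose for each positive integer $\ell\notin\Lambda(u,v)$ a set witnessing that $\ell$ is not robust, and take the union of these countably many sets.
\end{proof}

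\section{Constructions}\label{sec:const}

The construction below combines three known ingredients. Its recursive shape comes from the finite tournaments of Berger et al.~\cite{BCC}, denoted $S_r$ in~\cite{AGSW}, in which a single vertex and two smaller copies form a cyclic triangle. Running a cyclic recursion transfinitely, with longer cycles, is the idea of Jo\'o~\cite{J}. The requirement that labels be distinct comes from the classical tree of injective sequences.

\begin{construction}
Let $\kappa$ be an infinite cardinal and let $h\colon\kappa\to\{3,4,5,\dots\}$ be a function. The vertices of $D_h$ are the sequences, of any ordinal length, satisfying the following conditions.
\begin{itemize}
\item Each entry is a pair $(n,i)$ with $n<\kappa$ and $1\le i<h(n)$. We call $n$ the \emph{label} of the entry.
\item No two entries have the same label.
\end{itemize}
Every vertex therefore has length less than $\kappa^+$.

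Let $s$ be a vertex and let $n$ be a label not occurring in $s$. For $1\le i<h(n)$, the \emph{cone} $V(s,n,i)$ is the set of all vertices that begin with $s$ followed by $(n,i)$. We call these the cones \emph{above} $s$. For every such $s$ and $n$, add all edges from each set to the next in the list
\[
\{s\},\ V(s,n,1),\ V(s,n,2),\ \dots,\ V(s,n,h(n)-1),\ \{s\}.
\]
\end{construction}

The \emph{meet} of a nonempty set of vertices is their longest common initial segment.

\begin{lemma}\label{lem:meet}
Let $S$ be a set of at least two vertices of $D_h$, and let $z$ be its meet.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each strong component of $D_h[S\setminus\{z\}]$ lies in a single cone above $z$.
\item If $D_h[S]$ is strongly connected, then $z\in S$.
\item If $S$ is the vertex set of a closed walk of length $\ell$ and $S$ meets $V(z,n,i)$, then $h(n)\le\ell$.
\end{enumerate}
\end{lemma}
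\begin{proof}
The cones above $z$ are disjoint and cover $S\setminus\{z\}$. The two ends of an edge added for $s$ have meet $s$. So an edge between different cones above $z$ goes from some $V(z,n,i)$ to $V(z,n,i+1)$, which gives (i). If $D_h[S]$ were strongly connected with $z\notin S$, then $S$ would lie in one cone above $z$, and $z$ would not be its meet. This proves (ii).

For (iii), the walk passes through $z$ by (ii). Consider a portion of it that leaves $z$, visits $V(z,n,i)$, and stops on first returning to $z$. This portion stays in cones with label $n$. It begins in $V(z,n,1)$, it returns from $V(z,n,h(n)-1)$, and it cannot skip a cone. Hence its length is at least $h(n)$.
\end{proof}

\begin{proposition}\label{prop:const}
The digraph $D_h$ has dichromatic number $\kappa^+$ and no strongly $2$-connected subdigraph.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:meet}(ii), every cycle contains sequences of different lengths. Colouring by length therefore shows that $\chi(D_h)\le\kappa^+$.

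Suppose that $c\colon V(D_h)\to\kappa$ has no monochromatic cycle. We define vertices $s_\alpha$ of length $\alpha$, for $\alpha<\kappa^+$, each extending the earlier ones. We ensure that the last label of $s_{\alpha+1}$ is $c(s_\alpha)$, and that no vertex beginning with $s_{\alpha+1}$ has colour $c(s_\alpha)$. Start with the empty sequence and take unions at limits.

Given $s_\alpha$, put $n=c(s_\alpha)$. Then $n\ne c(s_\beta)$ for all $\beta<\alpha$, so $n$ is not a label of $s_\alpha$. If every cone $V(s_\alpha,n,i)$ contained a vertex of colour $n$, these vertices and $s_\alpha$ would form a monochromatic cycle. So some $V(s_\alpha,n,i)$ contains no such vertex, and we obtain $s_{\alpha+1}$ by appending $(n,i)$. The recursion produces $\kappa^+$ distinct colours $c(s_\alpha)$, a contradiction.

Finally, let $H$ be a strongly connected subdigraph with at least three vertices, and let $z$ be the meet of $V(H)$. Then $z\in V(H)$. In $H$, the vertex $z$ has an out-neighbour in a cone $V(z,n,1)$ and an in-neighbour in a cone $V(z,n',h(n')-1)$. These cones are different because $h(n')\ge3$. By Lemma~\ref{lem:meet}(i), $H-z$ is not strongly connected.
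\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Take $h$ to be constantly $g$, and apply Proposition~\ref{prop:const} and Lemma~\ref{lem:meet}(iii). When $g=3$, add also all edges from $V(s,n,i)$ to $V(s,n',i')$ whenever $n<n'$. The result is a tournament. Edges between different cones above a vertex now increase the pair $(n,i)$ lexicographically. So parts (i) and (ii) of Lemma~\ref{lem:meet} remain true, and the proof of Proposition~\ref{prop:const} applies unchanged.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $N$ be a positive integer or $\infty$, and let $\gamma$ be the number of labels $n<\kappa$ with $h(n)\le2N$. Suppose that $X\subseteq V(D_h)$ and that, for all distinct $x,y\in X$, there are more than $\gamma$ internally disjoint $x$--$y$ paths of length at most $N$. Then $|X|\le\gamma+1$.
\end{proposition}
\begin{proof}
For a vertex $x$, let $A(x)$ be the set of proper initial segments $z$ of $x$ such that the label $n$ following $z$ in $x$ satisfies $h(n)\le2N$. The labels of $x$ are distinct, so $|A(x)|\le\gamma$.

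Let $x,y\in X$ be distinct. The set $A(x)\cap A(y)$ contains neither $x$ nor $y$, so it is avoided by an $x$--$y$ path and a $y$--$x$ path, each of length at most $N$. Together they form a closed walk. Let $z$ be the meet of its vertices. By Lemma~\ref{lem:meet}, $z$ lies on the walk and belongs to both $A(x)\cup\{x\}$ and $A(y)\cup\{y\}$. Hence $x\in A(y)$ or $y\in A(x)$.

Thus $X$ is a chain under extension. Assign to each non-maximal $x\in X$ the label that follows it in the longer members of $X$. These labels are distinct, and each has $h$-value at most $2N$. So $X$ has at most $\gamma$ non-maximal elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (i), take any $h$. In a subdivision of $\ora{K}_{\kappa^+}$, each ordered pair of branch vertices is joined by $\kappa^+$ internally disjoint paths, one through each other branch vertex. This contradicts Proposition~\ref{prop:chain} with $N=\infty$ and $\gamma=\kappa$.

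For (ii), partition $\kappa$ into sets $\Gamma_0,\Gamma_1,\dots$, each of size less than $\kappa$, and let $h=j+3$ on $\Gamma_j$. Then $\gamma+1<\kappa$ for every finite $N$. So Proposition~\ref{prop:chain} excludes a set $X$ of size $\kappa$ with all $N(x,y)\le N$.

For (iii), let $\kappa=\aleph_0$ and $h(n)=n+3$. In a subdivision of $\ora{K}_{4L}$ with paths of length at most $L$, each ordered pair of branch vertices is joined by $4L-1$ internally disjoint paths of length at most $2L$. For $N=2L$ we have $\gamma=4L-2$, and Proposition~\ref{prop:chain} gives $4L\le4L-1$, a contradiction.
\end{proof}

\section{Cycles of all large lengths}\label{sec:cycles}

The next lemma is where the two searches are used. It implies Theorem~\ref{thm:cycles} at once, and it will also finish the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:flexible}
Every large set $Y$ contains distinct vertices $p$ and $q$ such that $(p,q)$ is flexible and $D[Y]$ has a $q$--$p$ path.
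\end{lemma}
\begin{proof}
By Lemma~\ref{lem:strong}, choose a large set $K_1\subseteq Y$ with $D[K_1]$ strongly connected. Apply Lemma~\ref{lem:layer} to $K_1$, for in-layers. We obtain a vertex $q$ and an integer $b\ge1$ such that the $b$th in-layer $L_1$ of $q$ in $K_1$ is large. For $y\in L_1$, let $Q_y$ be a shortest $y$--$q$ path in $D[K_1]$.

Next choose a large set $K_2\subseteq L_1$ with $D[K_2]$ strongly connected, and apply Lemma~\ref{lem:layer} to $K_2$, for out-layers. We obtain a vertex $p$ and an integer $a\ge1$ such that the $a$th out-layer $L_2$ of $p$ in $K_2$ is large. For $x\in L_2$, let $P_x$ be a shortest $p$--$x$ path in $D[K_2]$. We now have
\[
K_1\supseteq L_1\supseteq K_2\supseteq L_2 .
\]
Since $p\in L_1$ and $q\notin L_1$, these two vertices are distinct, and $D[K_1]$ contains a $q$--$p$ path.

We show that $a+m+b\in\Lambda(p,q)$ for every $m\ge0$. Let $Z\subseteq V(D)\setminus\{p,q\}$ have size at most $\kappa$. Let $L_3$ be the set of $x\in L_2$ for which both $P_x$ and $Q_x$ avoid $Z$. Then $L_3$ is disjoint from $Z$. By Lemma~\ref{lem:layer}, the set $L_2\setminus L_3$ is small, so $L_3$ is large. Lemma~\ref{lem:path} gives a path $R$ of length $m$ in $D[L_3]$, say from $x$ to $y$.

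Follow $P_x$, then $R$, then $Q_y$. This is a walk of length $a+m+b$ from $p$ to $q$ that avoids $Z$. Moreover,
\[
V(P_x)\setminus\{x\}\subseteq K_2\setminus L_2,\qquad
V(R)\subseteq L_2,\qquad
V(Q_y)\setminus\{y\}\subseteq K_1\setminus L_1 .
\]
The three sets on the right are pairwise disjoint, so the walk is a path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Apply Lemma~\ref{lem:flexible} with $\kappa=\aleph_0$ and $Y=V(D)$, and fix a $q$--$p$ path $S$. For every sufficiently large $\ell$, some $p$--$q$ path of length $\ell$ avoids the internal vertices of $S$. Together with $S$ it forms a cycle of length $\ell+|E(S)|$. So every edge of $S$ has the required property.
\end{proof}

\section{Subdivisions with prescribed lengths}\label{sec:sub}

To prove Theorem~\ref{thm:main} we need $\kappa$ vertices, all of whose ordered pairs are flexible. Repeating Lemma~\ref{lem:flexible} inside ever deeper layers does not achieve this, because a decreasing sequence of large sets can have empty intersection. We instead assume that no such vertices exist, and split $V(D)$ into $\kappa$ sets in each of which the conclusion of Lemma~\ref{lem:flexible} fails.

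The splitting uses two standard devices from the undirected theory. We add edges between highly connected pairs, as in Halin's work on subdivisions~\cite{H}. We then colour along a continuous chain of closed sets, as in~\cite{EH}.

\subsection{An auxiliary digraph}

Let $G$ be the digraph on $V(D)$ in which $uv$ is an edge whenever $\Lambda(u,v)\ne\varnothing$. Then $D$ is a subdigraph of $G$. An edge $uv$ of $G$ is \emph{flexible} if the pair $(u,v)$ is. A path or cycle of $G$ is \emph{flexible} if it has at least one flexible edge.

We give each edge $uv$ of $G$ a weight $w(uv)\in\Lambda(u,v)$. If $uv$ is flexible, $w(uv)$ is the least $N$ such that $\Lambda(u,v)$ contains every integer $\ell\ge N$. Otherwise $w(uv)=\min\Lambda(u,v)$. The weight $w(P)$ of a path is the sum of the weights of its edges. Fix the sets $Z(u,v)$ given by Lemma~\ref{lem:robust}(ii).

\begin{lemma}\label{lem:shortcut}
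Let $u\ne v$, and let $P$ be a $u$--$v$ path in $G$ that avoids $Z(u,v)$. Then $uv\in E(G)$. If $P$ is flexible, then $uv$ is flexible and $w(uv)\le w(P)$.
\end{lemma}
\begin{proof}
Write $P=v_0v_1\dots v_k$, and take any $\ell_i\in\Lambda(v_{i-1},v_i)$ for $1\le i\le k$. For $i=1,\dots,k$ in turn, choose a $v_{i-1}$--$v_i$ path of length $\ell_i$ in $D$ whose internal vertices lie outside $Z(u,v)$, outside $V(P)$ and outside the paths already chosen. This is possible because at most $\kappa$ vertices are excluded. The union of these paths is a $u$--$v$ path in $D$ avoiding $Z(u,v)$. Hence $\ell_1+\dots+\ell_k\in\Lambda(u,v)$.

Taking $\ell_i=w(v_{i-1}v_i)$ shows that $w(P)\in\Lambda(u,v)$. If one edge of $P$ is flexible, we may increase its term by any amount. Then $\Lambda(u,v)$ contains every integer $\ell\ge w(P)$.
\end{proof}

Call a set $X\subseteq V(D)$ \emph{good} if $|X|=\kappa$, every ordered pair of distinct vertices of $X$ is flexible, and, in case $\kappa$ has uncountable cofinality, the weights of these pairs are bounded.

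\subsection{Colouring without flexible cycles}

\begin{lemma}\label{lem:partition}
Suppose that there is no good set. Then every $A\subseteq V(D)$ can be coloured with at most $\kappa$ colours so that no flexible cycle of $G[A]$ is monochromatic.
\end{lemma}
\begin{proof}
We use induction on $\lambda=|A|$. If $\lambda\le\kappa$, give the vertices distinct colours. Assume that $\lambda>\kappa$.

Call $M\subseteq A$ \emph{closed} if $Z(u,v)\cap A\subseteq M$ for all distinct $u,v\in M$. Every $Y\subseteq A$ lies in a smallest closed set. It is obtained by adding the required vertices in $\omega$ rounds, so it has size at most $|Y|+\kappa$. Enumerate $A=\{a_\alpha:\alpha<\lambda\}$, and for $\alpha<\lambda$ let $M_\alpha$ be the smallest closed set containing $\{a_\beta:\beta<\alpha\}$.

The sets $M_\alpha$ increase from $M_0=\varnothing$, have union $A$, and each has size less than $\lambda$. The union of a chain of closed sets is closed, so $M_\alpha=\bigcup_{\beta<\alpha}M_\beta$ for every limit $\alpha$. Therefore the sets $B_\alpha=M_{\alpha+1}\setminus M_\alpha$ partition $A$. Since $M_\alpha$ is closed, Lemma~\ref{lem:shortcut} gives the following.
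\begin{itemize}
\item[$(*)$] Let $P$ be a path in $G[A]$ from $u$ to $u'$, where $u,u'\in M_\alpha$ are distinct and no internal vertex of $P$ lies in $M_\alpha$. Then $uu'\in E(G)$. If $P$ is flexible, then so is $uu'$, and $w(uu')\le w(P)$.
\end{itemize}

By induction, there are colourings $c_\alpha\colon B_\alpha\to\kappa$ such that $G[B_\alpha]$ has no monochromatic flexible cycle. For $v\in B_\alpha$, let $B(v)\subseteq B_\alpha$ be the colour class of $c_\alpha$ containing $v$. We define two subsets of $M_\alpha$. A vertex $u\in M_\alpha$ belongs to
\begin{itemize}
\item $U_1(v)$ if $G[B(v)\cup\{u\}]$ contains a flexible $u$--$v$ path and some $v$--$u$ path;
\item $U_2(v)$ if $G[B(v)\cup\{u\}]$ contains some $u$--$v$ path and a flexible $v$--$u$ path.
\end{itemize}

\begin{claim}\label{claim:few}
For every $v\in A$ and $j\in\{1,2\}$, we have $|U_j(v)|<\kappa$.
\end{claim}
\begin{proof}
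For each $u\in U_j(v)$, fix a $u$--$v$ path $P_u$ and a $v$--$u$ path $Q_u$ as in the definition. Let $u,u'\in U_j(v)$ be distinct. Then one of $P_u$ and $Q_{u'}$ has a flexible edge $e$.

Let $x$ be the first vertex of $P_u$ that lies on $Q_{u'}$. It exists because both paths contain $v$, and it belongs to $B(v)$. Let $R$ be the $u$--$u'$ path that follows $P_u$ up to $x$ and then follows $Q_{u'}$. The unused parts, namely $P_u$ from $x$ to $v$ and $Q_{u'}$ from $v$ to $x$, form a closed walk in $G[B(v)]$, which is trivial if $x=v$. Every edge of this walk lies on a cycle of $G[B(v)]$, and so none of its edges is flexible. Hence $e$ lies on $R$. By $(*)$, the pair $(u,u')$ is flexible and
\[
w(uu')\le w(R)\le w(P_u)+w(Q_{u'}).
\]

Suppose that $|U_j(v)|\ge\kappa$, and take $X\subseteq U_j(v)$ of size $\kappa$. If $\kappa$ has uncountable cofinality, we may choose $X$ so that the integer $w(P_u)+w(Q_u)$ is the same for all $u\in X$. Then $X$ is good, a contradiction.
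\end{proof}

We now define $c\colon A\to\kappa\times\kappa$ on the sets $B_\alpha$, by recursion on $\alpha$. For $v\in B_\alpha$, the vertices of $U_1(v)\cup U_2(v)$ have already been coloured, and by Claim~\ref{claim:few} there are fewer than $\kappa$ of them. So we can choose $i<\kappa$ such that none of them has colour $(c_\alpha(v),i)$. Put $c(v)=(c_\alpha(v),i)$.

\begin{claim}
No flexible cycle of $G[A]$ is monochromatic under $c$.
\end{claim}
\begin{proof}
Otherwise, let $C$ be a shortest monochromatic flexible cycle. Let $\alpha$ be the largest index for which $C$ meets $B_\alpha$, and choose $v\in V(C)\cap B_\alpha$. Then $V(C)\subseteq M_\alpha\cup B(v)$. By the choice of $c_\alpha$, the cycle $C$ meets $M_\alpha$.

Suppose that $C$ has exactly one vertex $u$ in $M_\alpha$. Then $C$ consists of a $u$--$v$ path and a $v$--$u$ path in $G[B(v)\cup\{u\}]$, and one of these is flexible. So $u\in U_1(v)\cup U_2(v)$, whence $c(u)\ne c(v)$, a contradiction.

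Thus $C$ has at least two vertices in $M_\alpha$. They divide $C$ into paths with distinct ends, and by $(*)$ each of these can be replaced by an edge of $G$. At least one of the paths is flexible, and hence so is the edge replacing it. We obtain a monochromatic flexible cycle on $V(C)\cap M_\alpha$. It omits $v$, so it is shorter than $C$, a contradiction.
\end{proof}

Since $|\kappa\times\kappa|=\kappa$, this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is no good set. Apply Lemma~\ref{lem:partition} with $A=V(D)$. As $V(D)$ is large and there are at most $\kappa$ colours, some colour class $Y$ is large. Lemma~\ref{lem:flexible} gives a flexible edge $pq$ of $G[Y]$ and a $q$--$p$ path in $D[Y]$. Together they form a monochromatic flexible cycle, a contradiction.

So there is a good set $X$. Put $N(x,y)=\max\{2,w(xy)\}$ and apply Lemma~\ref{lem:robust}(i). If $\kappa$ has uncountable cofinality, then these integers are bounded, and we replace all of them by their maximum.
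\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
For (i), enumerate the ordered pairs of distinct vertices of $X$ in order type $\kappa$, and choose their paths one at a time. When we reach $(x,y)$, the set $X$ and the earlier paths contain at most $\kappa$ vertices in total. So one of the $\kappa^+$ internally disjoint $x$--$y$ paths of the prescribed length has no internal vertex among them.

For (ii), apply (i) with $\kappa=\aleph_0$, identify $V(F)$ with a finite subset of $X$, and let $N$ be the largest of the relevant integers $N(x,y)$. For (iii), do the same with $\kappa=\aleph_1$, for which these integers may be taken to be equal.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

Call a finite digraph \emph{obligatory} if it occurs in every digraph of uncountable dichromatic number. For graphs, the obligatory finite graphs are exactly the bipartite ones~\cite{EH}. An obligatory digraph has no directed cycle, by Jo\'o's theorem~\cite{J}. So the threshold in Corollary~\ref{cor:sub}(ii) must in general depend on $D$, and our results do not decide which acyclic digraphs are obligatory.

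\begin{problem}
Characterise the obligatory finite digraphs.
\end{problem}

The digraphs of Theorem~\ref{thm:conn} have $2^\kappa$ vertices. Under the continuum hypothesis, they therefore answer Question~\ref{q:conn} with a digraph on $\aleph_1$ vertices. We do not know whether this assumption can be removed.

\begin{question}
Is there, in ZFC, a digraph with $\aleph_1$ vertices and uncountable dichromatic number that has no strongly $2$-connected subdigraph?
\end{question}

\end{document}
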